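\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\Ch{\operatorname{Ch}}
\newcommand\ch{\operatorname{ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\loc{\operatorname{loc}}
\newcommand\dl{\mathrm{dl}}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fn{\mathfrak n}
\newcommand\pa{\partial}
\newcommand\tphi{\tilde\phi}

\begin{document}
\title[The delocalized Atiyah-Hirzebruch isomorphism]
{A local proof of the delocalized\\ Atiyah-Hirzebruch isomorphism}
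\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth action of a compact Lie group on a compact manifold, Dimakis
and Melrose defined delocalized equivariant cohomology by a deRham complex
on the resolved quotient and showed that the Chern character identifies it
with equivariant K-theory tensored with the reals. We give a proof which
needs no gerbes, no twisted K-theory and no model for K-theory on the
resolution. The delocalized forms are a sheaf on the orbit space. Radial
integration gives a Poincar\'e lemma at each orbit, and one Mayer-Vietoris
argument passes from the orbits to the manifold. The same two steps show
that the usual equivariant Chern character factors through the delocalized
one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a compact Lie group $G$ act smoothly on a compact manifold $M.$ In
\cite{DM2}, following the Abelian case \cite{DM1}, Dimakis and Melrose
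realize the delocalized equivariant cohomology of Baum, Brylinski and
MacPherson \cite{BBM} by forms on the resolution of $M/G.$ Their main
theorem is that the resulting Chern character
\begin{equation}
\Ch:K^*_G(M)\otimes\bbR\longrightarrow H^*_{G,\dl}(M)
\label{main}
\end{equation}
is an isomorphism. The purpose of this note is to give a short proof of
this, for all $G$ and $M.$

The simplest case is an orbit $G/H,$ for which both sides are the
representation ring $R(H)\otimes\bbR.$ For the product of an orbit and a
torus with trivial action, \eqref{main} is the classical isomorphism of
Atiyah and Hirzebruch \cite{AH} for the torus, tensored with $R(H).$ These
are the only K-groups computed in the proof.

If the action has a single isotropy type, the representation rings form a
flat bundle over the smooth quotient, and the right side of \eqref{main} is
deRham cohomology with these coefficients. The left side is more delicate.
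The multiplicity bundles of an equivariant bundle descend only
projectively, and by a theorem of Wassermann the K-theory is a sum of
twisted K-groups of finite covers of the quotient; see \cite[\S3]{DM2}.

A general action is resolved, by Albin and Melrose \cite{AM}, into actions
with single isotropy type joined by boundary fibrations. The proof in
\cite{DM2} rebuilds $K_G(M)$ from gerbe modules on the quotients of these
pieces, which calls for a double reduction of each fibration. It then
applies the Atiyah-Hirzebruch theorem for torsion-twisted K-theory to each
piece and assembles the results by pruning the isotropy tree.

Here K-theory stays on $M,$ and the comparison is localized on $M/G$
instead. The twisting never has to be identified, because the curvature of
a multiplicity bundle descends even when the bundle does not. Chern forms
locally generate all delocalized forms, so the pull-back maps in the complex
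are determined by their effect on Chern forms. Near an orbit every
shallower piece of the resolution is a product with a half-line, which
gives a Poincar\'e lemma and hence \eqref{main} for germs at the orbit.
Finally, if \eqref{main} holds on the level sets of an invariant function
then it holds on their union, and finitely many invariant functions
separate the orbits.

The complex and its Chern character are due to Dimakis and Melrose, with a
precursor in \cite{AM2}, but no result of those papers is used. Localizing
$K_G$ over the orbit space goes back to Segal \cite[\S5]{Segal}. For finite
groups, Arnone, Mukherjee and Nikolaus \cite{AMN} prove a general theorem
that descent and continuity determine a theory from its values on orbits.
Our subdivision of an interval is a standard device of sheaf theory, compare
\cite[\S2.7]{KS}, and the modification \eqref{basic} of a connection is
standard in equivariant Chern-Weil theory \cite[Chapter 7]{BGV}. Other
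cohomological models for equivariant K-theory, which localize over the
group, are due to Block and Getzler \cite{BG}, Duflo and Vergne \cite{DV}
and Rosu \cite{Rosu}.

The complex is constructed in \S\S\ref{Res}--\ref{Del} and \eqref{main} is
proved in \S\ref{AHI}. In \S\ref{Loc}, which is not needed for
\eqref{main}, the argument is reused to factor the usual equivariant Chern
character.

\section{Resolution}\label{Res}

Fix an invariant inner product on the Lie algebra $\fg.$ As in \cite{DM2},
manifolds may have corners and actions are boundary free, meaning that a
boundary hypersurface and any translate of it are equal or disjoint. By the
slice theorem each orbit $O=G/H$ has arbitrarily small neighborhoods,
\emph{tubes}, of the form
\begin{equation}
U=G\times_H(B\times V),\quad B=[0,\infty)^k\times\bbR^l,
\label{tube}
\end{equation}
where $H$ acts trivially on $B$ and orthogonally on $V,$ with $V^H=0.$

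We recall the resolution from \cite{AM}; see also \cite[\S1]{DM1}. The
strata $M_\alpha$ are the $G$-saturations of the components of the isotropy
types. Write $\alpha<\beta$ if $\alpha\ne\beta$ and
$M_\beta\subset\overline{M_\alpha}.$ Radial blow-up of the strata, deepest
first, replaces $\overline{M_\alpha}$ by a compact $G$-manifold $X_\alpha$
with a single isotropy type, a blow-down map $b_\alpha:X_\alpha\to M$ and a
smooth quotient $Y_\alpha.$ For each $\beta>\alpha$ there is a disjoint union
$\pa_\beta X_\alpha$ of boundary hypersurfaces with an equivariant fibration
\begin{equation}
\phi_{\alpha\beta}:\pa_\beta X_\alpha\longrightarrow X_\beta,\quad
b_\beta\phi_{\alpha\beta}=b_\alpha.
\label{fib}
\end{equation}
Two of these meet only if their labels are comparable, and
\begin{equation}
\phi_{\alpha\beta'}=\phi_{\beta\beta'}\phi_{\alpha\beta}\quad\text{on }
\pa_\beta X_\alpha\cap\pa_{\beta'}X_\alpha,\quad\alpha<\beta<\beta'.
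\label{corner}
\end{equation}
The quotient of $\pa_\beta X_\alpha$ is written $\pa_\beta Y_\alpha.$ For an
invariant open set $U\subset M$ put $X_\alpha(U)=b_\alpha^{-1}(U)$ and
$Y_\alpha(U)=X_\alpha(U)/G.$

In a tube about $O\subset M_\gamma$ the deepest stratum is $G/H\times B.$
Blowing it up introduces polar coordinates in $V,$ and all later blow-ups
take place in the unit sphere $S(V).$ Thus
\begin{equation}
X_\gamma(U)=G/H\times B,\quad
X_\alpha(U)=G\times_H\big(B\times[0,\infty)_r\times S_\alpha\big),\quad
\alpha<\gamma,
\label{polar}
\end{equation}
and the other $X_\alpha(U)$ are empty. Here $S_\alpha$ is a disjoint union of
pieces of the resolution of the $H$-manifold $S(V).$ The hypersurface
$\pa_\gamma X_\alpha$ is $\{r=0\}$ and $\phi_{\alpha\gamma}$ is the
projection. The other hypersurfaces and fibrations in \eqref{fib} are
induced by those for $S(V).$

A \emph{connection} on a manifold $X$ with a single isotropy type is an
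invariant `horizontal' distribution complementary to the orbits. This is the
same as a connection on the principal bundle $X^H\to X/G,$ for $H$ an
isotropy group. It restricts to a connection on any invariant union of
disjoint boundary hypersurfaces. An equivariant map is \emph{horizontal} if
it takes horizontal vectors to horizontal vectors. Connections on the
$X_\alpha$ are \emph{consistent} if all the $\phi_{\alpha\beta}$ are
horizontal.

\begin{lemma}\label{consistent}
Consistent connections exist.
\end{lemma}

\begin{proof}
In terms of the projections $\Pi_\alpha$ onto the tangent spaces of the
orbits, consistency is the linear condition
$d\phi_{\alpha\beta}\,\Pi_\alpha=\Pi_\beta\,d\phi_{\alpha\beta}.$ By
\eqref{fib} it survives patching with an invariant partition of unity on
$M,$ so it suffices to treat a tube. By induction on the dimension, for all
groups at once, the resolution of $S(V)$ has consistent connections. In
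\eqref{polar} add $TB\oplus\bbR\pa_r$ to their horizontal spaces, take $TB$
on $X_\gamma(U),$ and translate by $G.$
\end{proof}

From now on any consistent choice is fixed.

\section{Single isotropy type}\label{Single}

Let $X,$ not necessarily compact, have a single isotropy type and a
connection. Choose an isotropy group $H,$ with normalizer $N,$ so that
$Z=X^H$ is a principal $N/H$-bundle over $Y=X/G.$ The identity component of
$N$ acts trivially on $R(H),$ so
\[
\cR=Z\times_N\big(R(H)\otimes\bbR\big)
\]
is a flat bundle over $Y.$ Its fibre at an orbit $O$ is $K_G(O)\otimes\bbR,$
and nothing below depends on the choice of $H.$ Let $\Omega(Y;\cR)$ be its
deRham complex. Locally $X=G/H\times B,$ and then the elements are the
locally finite sums $\sum_\sigma\omega_\sigma[\sigma],$ where the
$\omega_\sigma$ are real forms on $B$ and $\sigma$ runs over the irreducible
representations of $H.$

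All bundles will be Hermitian and equivariant, and connections on them
unitary and invariant. For $\xi\in\fg$ let $\xi_X$ be the generating vector
field and $L_\xi$ the Lie derivative on sections of a bundle $E.$ Call a
connection $\nabla$ on $E$ \emph{basic} if $\nabla_{\xi_X}=L_\xi$ at $x$
whenever $\xi$ is orthogonal to the isotropy algebra $\fg_x.$ Let $\theta$ be
the $\fg$-valued 1-form which vanishes on horizontal vectors and has
$\theta_x(\xi_X)=\xi$ for $\xi\in\fg_x^\perp.$ For any $\nabla,$
\begin{equation}
\nabla^\theta=\nabla+\mu(\theta),\quad\mu(\xi)=L_\xi-\nabla_{\xi_X},
\label{basic}
\end{equation}
is the unique basic connection which agrees with $\nabla$ on horizontal
vectors. It induces connections on the multiplicity bundles
$W_\sigma=\hom_H(\sigma,E|_Z).$ Writing $\ch=\tr\exp(iF/2\pi)$ for the
ordinary Chern form of a connection with curvature $F,$ set
\begin{equation}
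\Ch(E,\nabla)=\sum_\sigma\ch(W_\sigma)[\sigma].
\label{Ch}
\end{equation}
This is additive in $E$ and depends only on the values of $\nabla$ on
horizontal vectors. If $W$ and its connection are lifted from $Y$ then
$\mu=0$ on $W,$ so
\begin{equation}
\Ch(W\otimes E)=\ch(W)\wedge\Ch(E).
\label{module}
\end{equation}

\begin{lemma}\label{generate}
The form \eqref{Ch} descends to a closed even element of $\Omega(Y;\cR).$
Over an open set $G/H\times B\subset X$ there are bundles $E_\sigma$ with
basic connections such that $\Ch(E_\sigma)=[\sigma]$ and, for every
$(E,\nabla),$
\begin{equation}
(E,\nabla^\theta)\cong\bigoplus_\sigma W_\sigma|_B\otimes E_\sigma
\label{decomp}
\end{equation}
as bundles with connection, the first factors being lifted from $B.$
\end{lemma}

\begin{proof}
The form is closed and $N$-equivariant. The tangent spaces to the fibres of
$Z\to Y$ are spanned by the $\xi_X$ with $\xi\in\fn\cap\fh^\perp,$ and for
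these $\nabla^\theta_{\xi_X}=L_\xi$ along all of $Z.$ By invariance the
curvature of $\nabla^\theta$ on $Z$ satisfies
\[
F(\xi_X,w)=[L_\xi,\nabla^\theta_w]-\nabla^\theta_{[\xi_X,w]}=0,
\]
so the form descends.

Let $E_\sigma$ be the lift of $G\times_H\sigma\to G/H,$ with the lift of its
unique basic connection. This is basic, and trivial along the slice
$\{eH\}\times B,$ so $\Ch(E_\sigma)=[\sigma].$ An equivariant bundle with
basic connection is determined by its restriction to the slice, as an
$H$-bundle with connection, since the remaining directions are generated by
$\fh^\perp.$ The isotypic decomposition on the slice therefore gives
\eqref{decomp}.
\end{proof}

\section{Equivariant maps}\label{Maps}

Let $\phi:X\to X'$ be a horizontal map between two manifolds as in
\S\ref{Single}, with quotient map $\tphi:Y\to Y'.$

\begin{proposition}\label{pull}
There is a unique linear map $\phi^\#:\Omega(Y';\cR')\to\Omega(Y;\cR),$
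defined compatibly over all open subsets of $Y',$ such that
\begin{equation}
\phi^\#(\omega\wedge v)=\tphi^*\omega\wedge\phi^\#v,\quad
\phi^\#\Ch(E,\nabla)=\Ch(\phi^*E,\phi^*\nabla)
\label{natural}
\end{equation}
for locally defined real forms $\omega$ and bundles $E.$ It preserves parity,
commutes with $d$ and satisfies $(\psi\phi)^\#=\phi^\#\psi^\#.$ For the
inclusion of a boundary hypersurface it is the restriction of forms.
\end{proposition}

\begin{proof}
Locally on $X',$ Lemma~\ref{generate} and \eqref{natural} force
\begin{equation}
\phi^\#\sum_\sigma\omega_\sigma[\sigma]
=\sum_\sigma\tphi^*\omega_\sigma\wedge\Ch(\phi^*E_\sigma),
\label{formula}
\end{equation}
which proves uniqueness. Take \eqref{formula} as a local definition. Since
$\phi$ is horizontal, $\phi^*\nabla$ and $\phi^*(\nabla^{\theta'})$ agree on
horizontal vectors and so have the same Chern form. By \eqref{decomp} and
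\eqref{module} that form is
\[
\sum_\sigma\tphi^*\ch(W_\sigma)\wedge\Ch(\phi^*E_\sigma)
=\phi^\#\Ch(E,\nabla).
\]
So the local definitions satisfy \eqref{natural}. Uniqueness shows that they
agree on overlaps, and gives the statements on composition and restriction.
The forms $\Ch(\phi^*E_\sigma)$ are closed and even, which gives the rest.
\end{proof}

At a point with isotropy group $H,$ the coefficient of $[\tau]$ in
$\Ch(\phi^*E_\sigma)$ is the Chern form of the branching bundle
$\hom_H(\tau,\phi^*E_\sigma).$ Thus $\phi^\#$ is the pull-back augmented by
branching, with Chern character factors, of \cite[\S\S4--6]{DM2}. It is
described there in words, and the Chern character is required to intertwine
it with the pull-back of bundles. Proposition~\ref{pull} shows that this
requirement determines it.

\section{Delocalized forms}\label{Del}

\begin{definition}[{\cite[\S5]{DM2}}]
For $U\subset M$ open and invariant, $\cA(U)$ is the $\bbZ_2$-graded complex
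of families $v_\alpha\in\Omega(Y_\alpha(U);\cR_\alpha)$ such that
\begin{equation}
v_\alpha\big|_{\pa_\beta Y_\alpha}=\phi_{\alpha\beta}^\#v_\beta
\quad\text{for all }\alpha<\beta.
\label{compat}
\end{equation}
The \emph{delocalized equivariant cohomology} $H^*_{G,\dl}(M)$ is the
cohomology of $\cA(M).$
\end{definition}

Restriction of forms always means pull-back under inclusion. Clearly $\cA$
is a sheaf on $M/G.$ By \eqref{fib} and \eqref{natural} it is a module over
the smooth invariant functions on $M,$ and a bundle with connection over $U$
defines a closed even element
\[
\Ch(E,\nabla)=\big(\Ch(b_\alpha^*E,b_\alpha^*\nabla)\big)_\alpha\in\cA(U).
\]

If $P$ is an interval or a torus, with trivial action, then $M\times P$ is
resolved by the $X_\alpha\times P,$ on which we declare $TP$ horizontal. The
factors $\Ch(\phi^*E_\sigma)$ in \eqref{formula} are then independent of
$P.$ Hence integration over $P,$ and the usual homotopy operators in $P,$
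preserve \eqref{compat}. In particular, join two connections on $E$ by a
linear path, parametrized so as to be constant near its ends. Integrating the
Chern form over $[0,1]$ gives an odd element $T(\nabla_0,\nabla_1)\in\cA(U)$
with
\begin{equation}
dT(\nabla_0,\nabla_1)=\Ch(E,\nabla_1)-\Ch(E,\nabla_0).
\label{trans}
\end{equation}
So $\Ch$ is defined on $K^0_G(M).$ The odd group $K^1_G(M)$ is the kernel of
restriction from $K^0_G(M\times\bbS^1)$ to $K^0_G(M\times\{1\}),$ and on it
$\Ch$ is defined by integration over the circle. This gives \eqref{main}.

Now let $U$ be a tube about $O=G/H\subset M_\gamma.$ Restricting $v_\gamma$
to $0\in B$ defines a chain map
\begin{equation}
\rho:\cA(U\times\bbT^n)\longrightarrow\Omega(\bbT^n)\otimes R(H).
\label{rho}
\end{equation}

\begin{proposition}[Poincar\'e lemma]\label{poincare}
The map \eqref{rho} is injective on cohomology.
\end{proposition}

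\begin{proof}
We work over $U\times\bbT^n$ without showing it in the notation. Suppose that
$dv=0$ and $\rho v$ is exact. We construct $w_\alpha$ satisfying
\eqref{compat} and $dw_\alpha=v_\alpha$ by descending induction on $\alpha.$
Since $B$ is convex, $w_\gamma$ exists.

Let $\alpha<\gamma$ and suppose the $w_\beta$ are known for all
$\beta>\alpha.$ The forms $\phi_{\alpha\beta}^\#w_\beta$ on the
$\pa_\beta Y_\alpha$ agree where two hypersurfaces meet. Indeed, for
$\beta<\beta',$ Proposition~\ref{pull} and \eqref{corner} show that on the
intersection
\[
\phi_{\alpha\beta}^\#w_\beta
=\phi_{\alpha\beta}^\#\phi_{\beta\beta'}^\#w_{\beta'}
=\phi_{\alpha\beta'}^\#w_{\beta'}.
\]
They are therefore the restrictions of one form $w'$ on $Y_\alpha.$ To see
this, take local coordinates in which the hypersurfaces are $\{x_j=0\}.$ Let
$p_J$ be the projection onto the face $\{x_j=0,\ j\in J\}$ and $u_J$ the
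given form on that face. Then $\sum_{J\ne\emptyset}(-1)^{|J|+1}p_J^*u_J$ is a
local extension, and a partition of unity gives a global one.

The form $z=v_\alpha-dw'$ is closed and restricts to zero on every
$\pa_\beta Y_\alpha.$ By \eqref{polar}, $Y_\alpha$ is a product with
$[0,\infty)_r,$ with $\pa_\gamma Y_\alpha=\{r=0\}$ and $\pa_r$ tangent to the
other $\pa_\beta Y_\alpha.$ Trivialize the flat coefficients along $r$ and
put
\[
w''=\int_0^r\iota(\pa_r)z\,dr.
\]
Then $dw''=z,$ and $w''$ restricts to zero on every $\pa_\beta Y_\alpha.$ So
$w_\alpha=w'+w''$ continues the induction.
\end{proof}

\section{Atiyah-Hirzebruch isomorphism}\label{AHI}

\begin{theorem}\label{AH}
Let a compact Lie group $G$ act smoothly on a compact manifold $M.$ For every
choice of consistent connections,
\[
\Ch:K^j_G(M)\otimes\bbR\longrightarrow H^j_{G,\dl}(M),\quad j\in\bbZ_2,
\]
is an isomorphism.
\end{theorem}

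We prove this for all closed invariant subsets $A\subset M.$ Let $\cA(A)$ be
the complex of germs along $A,$ that is, the direct limit of the $\cA(U)$
over $U\supset A,$ and let $H^*_{\dl}(A)$ be its cohomology. If
$A=A'\cup A'',$ invariant cut-off functions show that
\[
0\longrightarrow\cA(A)\longrightarrow\cA(A')\oplus\cA(A'')\longrightarrow
\cA(A'\cap A'')\longrightarrow0
\]
is exact, so there is a Mayer-Vietoris sequence.

From K-theory we need only the following basic facts \cite[\S\S1--2]{Segal}.
\begin{enumerate}
\item Every equivariant bundle on $A$ is a summand of the product of $A$ with
a representation. By extending and smoothing projections, $K_G^0(A)$ is
therefore the Grothendieck group of germs of smooth equivariant bundles
along $A.$
\item $K^1_G(A)$ is generated by the classes $[u]=[E_u]-[E].$ Here $E$ is the
product of $M$ with a representation, $u$ is an equivariant unitary
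automorphism of $E$ near $A,$ and $E_u$ is its mapping torus over
$A\times\bbS^1.$
\item There is an exact sequence
\begin{multline}
K^1_G(A')\oplus K^1_G(A'')\longrightarrow K^1_G(A'\cap A'')
\overset{\delta}\longrightarrow K^0_G(A)\\
\longrightarrow K^0_G(A')\oplus K^0_G(A'')\longrightarrow K^0_G(A'\cap A'')
\label{MV}
\end{multline}
in which $\delta[u]=[E']-[E],$ where $E'$ is obtained by gluing $E|_{A'}$ to
$E|_{A''}$ with $u.$
\item $K^0_G(G/H\times\bbT^n)=K^0(\bbT^n)\otimes R(H).$
\end{enumerate}
By the first, $\Ch$ is defined on $K^*_G(A)$ and commutes with restriction.
Moreover both theories are \emph{continuous}: a class on $A,$ or an equality
between classes, extends to a neighborhood of $A.$

\begin{lemma}\label{ladder}
The Chern character maps \eqref{MV} to the Mayer-Vietoris sequence of
$H^*_{\dl}.$
\end{lemma}

\begin{proof}
Only $\delta$ needs checking, and a fixed sign is immaterial. Let $\nabla$ be
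the trivial connection on $E.$ By definition $\Ch[u]$ is represented by
$T(\nabla,u^*\nabla).$ Choose a connection $\nabla'$ on $E$ which equals
$u^*\nabla$ near $A'\cap A''.$ Then $T(\nabla,\nabla')$ extends this
representative to $A'.$ By \eqref{trans}, $\delta\Ch[u]$ is represented by
the germ equal to $\Ch(E,\nabla')-\Ch(E,\nabla)$ near $A'$ and to zero near
$A''.$ But $\nabla'$ near $A'$ and $\nabla$ near $A''$ glue to a connection
on $E',$ so this germ represents $\Ch(E')-\Ch(E).$
\end{proof}

All of this applies to $M\times\bbT^n$ as well. Restriction to $A\times\{1\}$
and integration over the circle give
\begin{equation}
H^0_{\dl}(A\times\bbS^1)=H^0_{\dl}(A)\oplus H^1_{\dl}(A),
\label{circle}
\end{equation}
by the usual homotopy operator on the circle. The Chern character respects
this splitting and the corresponding one in K-theory. So surjectivity or
injectivity of the even Chern character on $A\times\bbT^{n+1}$ implies the
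same for the odd one on $A\times\bbT^n.$ Call $A$ \emph{good} if
\[
\Ch:K^0_G(A\times\bbT^n)\otimes\bbR\longrightarrow H^0_{\dl}(A\times\bbT^n)
\]
is an isomorphism for every $n\ge0.$ The odd Chern characters are then
isomorphisms too.

\begin{proposition}\label{slice}
Let $f$ be a continuous invariant real function on $M.$ If all the level sets
$A\cap f^{-1}(t)$ are good then $A$ is good.
\end{proposition}

\begin{proof}
We suppress the factors $\bbT^n$ and $\otimes\bbR.$ A finite subdivision of
an interval containing $f(A)$ gives $A=A'\cup A'',$ where $A'$ and $A''$ are
the parts of $A$ over alternate closed subintervals. Each is the disjoint
union of its parts over these subintervals. Their intersection is a finite
disjoint union of level sets and so is good.

Let $v\in H^0_{\dl}(A).$ It lies in the image of $\Ch$ on each level set, and
by continuity also near it. So for a fine enough subdivision
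$v|_{A'}=\Ch a'$ and $v|_{A''}=\Ch a''.$ The classes $a'$ and $a''$ agree on
the good set $A'\cap A'',$ hence are the restrictions of some
$a\in K^0_G(A).$ Now $v-\Ch a$ vanishes on $A'$ and $A'',$ so it equals
$\delta\Ch c=\Ch\delta c$ for some $c\in K^1_G(A'\cap A'').$ Thus $\Ch$ is
surjective on $A.$ This holds for all $n,$ so also in odd degree. It applies
equally to any $A'$ and $A'',$ whose level sets are again good.

Suppose that $a\in K^0_G(A)$ has $\Ch a=0.$ Then $a$ vanishes on each level
set, so by continuity it vanishes on $A'$ and $A''$ for a fine enough
subdivision. Hence $a=\delta c$ with $\delta\Ch c=0.$ It follows that $\Ch c$
is the difference of the restrictions of classes in $H^1_{\dl}(A')$ and
$H^1_{\dl}(A'').$ By surjectivity these are $\Ch c'$ and $\Ch c''.$ Since
$A'\cap A''$ is good, $c=c'-c''$ there, and so $a=\delta c=0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AH}]
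For an orbit $O=G/H$ consider
\[
K^0_G(O\times\bbT^n)\otimes\bbR\overset{\Ch}\longrightarrow
H^0_{\dl}(O\times\bbT^n)\overset{\rho}\longrightarrow
H^{\mathrm{even}}(\bbT^n;\bbR)\otimes R(H).
\]
By \eqref{Ch} the composite is the ordinary Chern character of the torus
tensored with $R(H),$ an isomorphism \cite{AH}. By
Proposition~\ref{poincare}, $\rho$ is injective. So every orbit is good.

There are invariant functions $f_1,\dots,f_m$ on $M$ which separate the
orbits. Indeed, on a tube the orbits are separated by the coordinates on $B$
and a finite set of generators of the $H$-invariant polynomials on $V.$ Take
a finite partition of unity subordinate to tubes, together with its products
with these functions.

The sets $A\cap\{f_1=t_1,\dots,f_k=t_k\}$ are orbits or empty when $k=m.$ By
Proposition~\ref{slice} and descending induction they are good for every $k.$
For $k=0$ this says that $A$ is good, and $A=M$ gives the theorem.
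\end{proof}

\section{Localization}\label{Loc}

It remains to compare $\Ch$ with the usual equivariant Chern character
$\Ch_G,$ which takes values in $\prod_pH^p_G(M;\bbR).$ We use the Cartan
complex $\Omega_G,$ with differential $d-\iota(\xi_X),$ in which $\Ch_G$ is
represented by \cite[\S7.1]{BGV}
\[
\ch_G(E,\nabla)(\xi)=\tr\exp\tfrac{i}{2\pi}\big(F+\mu(\xi)\big).
\]

For $X$ as in \S\ref{Single}, let $\cS=Z\times_NS(\fh^*)^H$ be the flat
bundle of invariant polynomials on the isotropy algebras, with linear
functions given degree two. Let $\Theta$ be the restriction of $d\theta$ to
horizontal vectors; it takes values in $\fg_x^\perp.$ Define
\[
\kappa:\Omega_G(X)\longrightarrow\Omega(Y;\cS),\quad
(\kappa a)_x(\eta)=a_x(\eta+\Theta)\big|_{\mathrm{hor}},\quad\eta\in\fg_x.
\]
Since $\fn$ is the sum of the ideals $\fh$ and $\fn\cap\fh^\perp,$ this is
Cartan's map for the principal bundle $Z\to Y,$ with $\eta$ as a parameter.
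It is therefore a chain map \cite[\S7.6]{BGV}. It is surjective, a right
inverse being composition with the projections $\fg\to\fg_x.$

If $\phi:X\to X'$ is horizontal then $\theta-\phi^*\theta'$ vanishes on
horizontal vectors and takes values in $\fg_{\phi(x)}.$ On horizontal vector
fields $(\Theta-\phi^*\Theta')(v,w)=-(\theta-\phi^*\theta')([v,w]),$ so this
too lies in $\fg_{\phi(x)}.$ Consequently
\[
(\kappa\phi^*a)(\eta)=\phi^*(\kappa a)(\eta+\Theta-\phi^*\Theta')
\]
depends only on $\kappa a.$ Thus $\phi^\#\kappa=\kappa\phi^*$ defines chain
maps $\phi^\#$ on forms with coefficients in $\cS.$ They respect composition,
are linear over forms on the quotient, and reduce to restriction for
inclusions of hypersurfaces. The families satisfying \eqref{compat} form the
reduced Cartan complex $\cC(U),$ and lifting to the resolution gives a chain
map $\kappa:\Omega_G(U)\to\cC(U).$

Finally, expansion of characters at the identity,
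$\lambda[\sigma](\eta)=\tr\exp(\sigma(\eta)/2\pi i),$ is a flat map from
$\cR$ to the completion of $\cS$ by degree.

\begin{proposition}\label{factor}
The map $\kappa$ induces an isomorphism $H^*_G(M;\bbR)\to H^*(\cC(M)),$ and
$\lambda$ is a chain map from $\cA(M)$ to the completion of $\cC(M).$ The
localization map $\loc=\kappa^{-1}\lambda$ satisfies $\Ch_G=\loc\circ\Ch$ on
$K^0_G(M).$
\end{proposition}

\begin{proof}
The proof of Proposition~\ref{poincare} applies unchanged to $\cC,$ showing
that $\rho:H^*(\cC(U))\to S(\fh^*)^H$ is injective for a tube $U.$ The
composite $\rho\kappa$ is the standard isomorphism
$H^*_G(U)=H^*_G(G/H)=S(\fh^*)^H.$ So $\kappa$ is an isomorphism on the
cohomology of germs at each orbit. As a map of complexes of germs it commutes
with the Mayer-Vietoris sequences. The proof of Proposition~\ref{slice}, with
degrees $p$ and $p-1$ in place of even and odd, and the induction over
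$f_1,\dots,f_m,$ now give the first statement.

On horizontal vectors the curvature of $\nabla^\theta$ is $F+\mu(\Theta).$ For
$\eta\in\fg_x,$ the endomorphism $\mu(\eta)$ is minus the isotropy action and
commutes with this curvature. Hence, on each piece of the resolution,
\begin{equation}
\kappa\ch_G(E,\nabla)=\lambda\Ch(E,\nabla).
\label{compare}
\end{equation}
It follows that $\lambda\phi^\#$ and $\phi^\#\lambda$ agree on Chern forms.
By Lemma~\ref{generate} they are equal, so $\lambda$ preserves
\eqref{compat}. The factorization is \eqref{compare}.
\end{proof}

We do not assert, as \cite[\S5]{DM2} does, that $\loc$ is surjective. This is
not part of Theorem~\ref{AH}, and for the circle acting on a point the image
consists only of the finite linear combinations of the series $e^{kx},$
$k\in\bbZ.$

\end{document}
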